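# INVISIBLE PSEUDOSCALAR DECAYS IN THE SEESAW MAJORON MODEL: COMPLETE AMPLITUDE AND OPTIMAL BOUNDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the seesaw majoron model with a singlet, a doublet and a triplet scalar, the massive pseudoscalar $A$ can decay invisibly through $A\to3J$ or $A\to HJ$. The size of these modes has so far been known from scans and benchmark points. We determine it analytically at tree level. We derive the complete $A\to 3J$ amplitude and its width in closed form. For small triplet vacuum expectation value we then find the range of couplings for which the vacuum can be the global minimum. This gives the least upper bound on each $AHJ$ and $ZHA$ coupling for any given spectrum. It follows that majoron emission can compete with the fermionic decays of $A$ only if lepton number is broken below about 10 TeV for $m_A=100$ GeV, and below 0.7 TeV for $m_A=500$ GeV. A bound of the same form holds in long-lived false vacua. We also obtain a LEP I limit $m_A\gtrsim44$ GeV that holds for any scalar mixing and any branching ratios, and we bound the rate of the four-jet plus missing momentum signal.

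## 1. Introduction

Neutrino masses may arise from the spontaneous breaking of lepton number. The spectrum then contains a Goldstone boson, the majoron $J$ [2,3], which couples feebly to matter but can make Higgs bosons decay invisibly [4].

Díaz, García-Jareño, Restrepo and Valle [1] showed that in the **123** model of ref. [3] the massive pseudoscalar shares this feature, through

$$A\to3J,\qquad A\to HJ\ \ \text{with}\ \ H\to JJ. \tag{1}$$

Their scan over local minima gave invisible branching ratios $A_{inv}$ up to 100%. They derived LEP I limits that depend on the $ZHA$ coupling and on the invisible branching ratios. They also proposed a $b\bar bb\bar b$ plus missing momentum signal.

The model has since been confronted with LHC data on the CP-even states [5], and the two-body decays of $A$ have been computed at benchmark points [6]. Boundedness of the potential is treated in refs. [5,7], and the effective theory for heavy scalars in ref. [8]. The three-majoron decay also appears in supersymmetric models [9], where, as in ref. [1], it is discussed through the quartic vertex. To our knowledge neither its complete amplitude nor the range of the rates in eq. (1) has been obtained.

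In this paper we obtain both. The main consequence is that in every absolutely stable vacuum, at leading order in the triplet vacuum expectation value (VEV),

$$\frac{\sum_a\Gamma(A\to H_aJ)}{\sum_f\Gamma(A\to f\bar f)}\le\frac{v^4}{8\hat m^2v_1^2}\left[\sqrt{\frac\lambda2}+\frac{2m_A}{v}+\frac{2m_A}{v_1}\right]^2 . \tag{2}$$

Here $v_1$ is the singlet VEV, $v\simeq246$ GeV, $\lambda$ is the neutral triplet self-coupling, and $\hat m^2=\sum_fN_cm_f^2\beta_f$ with $\beta_f$ the fermion velocity. The bound holds for all CP-even masses and mixings and all values of the other couplings. No such decrease with $v_1$ follows from boundedness and positive masses alone.

The tools are borrowed. Reading majoron couplings from the kinetic terms is standard, see e.g. ref. [10]. Limiting cubic couplings by vacuum stability and longevity comes from supersymmetry [11]. Combining coupling and mass sum rules into a guaranteed production rate follows Espinosa and Gunion [12].

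Sections 2 and 3 fix the notation, section 4 gives the amplitudes, and section 5 the allowed couplings. Sections 6 and 7 apply these to the decays of $A$ and to LEP.

## 2. The Scalar Potential

We use the potential and conventions of ref. [1],

$$\begin{aligned}V={}&\mu_1^2\sigma^\dagger\sigma+\mu_2^2\phi^\dagger\phi+\mu_3^2\,{\rm tr}\Delta^\dagger\Delta+\lambda_1(\phi^\dagger\phi)^2+\lambda_2({\rm tr}\Delta^\dagger\Delta)^2+\lambda_3\phi^\dagger\phi\,{\rm tr}\Delta^\dagger\Delta\\&+\lambda_4{\rm tr}(\Delta^\dagger\Delta)^2+\lambda_5\phi^\dagger\Delta^\dagger\Delta\phi+\beta_1(\sigma^\dagger\sigma)^2+\beta_2\phi^\dagger\phi\,\sigma^\dagger\sigma\\&+\beta_3\sigma^\dagger\sigma\,{\rm tr}\Delta^\dagger\Delta-\kappa(\phi^T\Delta\phi\,\sigma+{\rm h.c.}),\end{aligned}\tag{3}$$

and assume that it is bounded from below. Define $\lambda=\lambda_2+\lambda_4$, $\lambda_{35}=\lambda_3+\lambda_5$ and $n=(1,2,1)$. Write $\sigma,\phi^0,\Delta^0$ as $r_ke^{i\theta_k}/\sqrt2$, with $k=1,2,3$. Along neutral directions

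$$V=\tfrac12\sum_k\mu_k^2r_k^2+\tfrac14\sum_{kl}\Lambda_{kl}r_k^2r_l^2-\tfrac\kappa2r_1r_2^2r_3\cos\chi,\qquad
\Lambda=\begin{pmatrix}\beta_1&\beta_2/2&\beta_3/2\\ \beta_2/2&\lambda_1&\lambda_{35}/2\\ \beta_3/2&\lambda_{35}/2&\lambda\end{pmatrix},$$

where $\chi=\sum_kn_k\theta_k$.

The vacuum has $r_k=v_k>0$ and $\chi=0$. With $K=\frac12\kappa v_1v_2^2v_3$, the stationarity conditions read $\mu_k^2+\sum_l\Lambda_{kl}v_l^2=n_kK/v_k^2$. Eliminating $\mu_k^2$ and setting $\xi_k=r_k^2-v_k^2$ gives

$$V-V_0=\tfrac14\xi^T\Lambda\xi+K\Big[1+\sum_k\frac{n_k\xi_k}{2v_k^2}-\frac{r_1r_2^2r_3}{v_1v_2^2v_3}\cos\chi\Big]. \tag{4}$$

The $\rho$ parameter limits $v_3$ to a few GeV, and stellar cooling requires [5]

$$\frac{2v_3^2}{v\,v_1}\lesssim10^{-7}. \tag{5}$$

We therefore often keep only the leading order in $v_3$, at fixed $v_1$, masses and $\Lambda$, and then write $v_2=v$. Formulae that hold for all VEVs are called exact. All results are at tree level.

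## 3. Neutral Higgs Mass Matrices

From eq. (4), the CP-even mass matrix is

$$M_{kl}=2\Lambda_{kl}v_kv_l+K\,\frac{2n_k\delta_{kl}-n_kn_l}{v_kv_l}. \tag{6}$$

We take it positive definite, with eigenvalues $m_a^2$ and unit eigenvectors $o_a$. Let $B$ be its upper-left $2\times2$ block and $e_1,e_2$ the basis vectors of that block. The other entries are

$$M_{33}=\frac K{v_3^2}+2\lambda v_3^2,\qquad M_{k3}=v_3\Big(c_k-\frac{n_kK}{v_kv_3^2}\Big),\qquad c\equiv(\beta_3v_1,\ \lambda_{35}v_2). \tag{7}$$

The two-vector $c$ will control all the couplings of interest.

In the CP-odd sector the mass term is $K\chi^2/2$, with $K>0$. The profiles of $A$ and $J$ are [1,3]

$$a_k=\frac{Nn_k}{v_k},\qquad j=\frac1f\Big(v_1,\,-\frac{2v_2v_3^2}{v_Z^2},\,-\frac{v_2^2v_3}{v_Z^2}\Big),\qquad m_A^2=\frac K{N^2}, \tag{8}$$

where $v_Z^2=v_2^2+4v_3^2$, $f^2=v_1^2+v_2^2v_3^2/v_Z^2$ and $N=v_1v_2v_3/(fv_Z)$. Up to terms of order $v_3^2$,

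$$a=\Big(\frac{v_3}{v_1},\frac{2v_3}v,1\Big),\qquad j=\Big(1,0,-\frac{v_3}{v_1}\Big),\qquad M_{33}=\frac K{v_3^2}=m_A^2. \tag{9}$$

## 4. Higgs Boson Production and Decays

In unitary gauge $\theta_k=(j_kJ+a_kA)/v_k$, so $\chi=A/N$ and the potential is independent of $J$. The scalar couplings of $J$ all come from the kinetic terms $\frac12r_k^2(\partial\theta_k)^2$. The cubic ones are

$${\cal L}\supset\sum_aH_a\left[(o_a\!\cdot y)\,\partial J\!\cdot\!\partial J+2(o_a\!\cdot x)\,\partial J\!\cdot\!\partial A\right],\qquad x_k=\frac{a_kj_k}{v_k},\quad y_k=\frac{j_k^2}{v_k}. \tag{10}$$

There is no $AJ^3$ vertex in these variables, and CP forbids $Z$ or pseudoscalar exchange in $A\to3J$. Only $H_a$ exchange contributes.

Let $s_1,s_2,s_3$ be the squared invariant masses of the majoron pairs, so that $\sum_is_i=m_A^2$. The two vertices are $i(o_a\cdot x)(m_A^2-s_i)$ and $-i(o_a\cdot y)s_i$. The exact amplitude is therefore

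$${\cal M}(A\to3J)=\sum_{i=1}^3s_i\,(m_A^2-s_i)\;x^T(s_i-M)^{-1}y. \tag{11}$$

For $m_a\ne m_A$ it vanishes when any majoron becomes soft, as the Adler condition requires [13]. The same derivation applies to any CP-conserving scalar sector with one majoron in which all neutral fields have VEVs.

Define $\tau=(m_A^2-M)x$. The amplitude for $A\to H_aJ$ is $o_a\cdot\tau$. Summing over open channels gives, exactly,

$$\Gamma_{HJ}=\frac{\tau^T(1-M/m_A^2)_+\,\tau}{16\pi m_A}, \tag{12}$$

where $(\ )_+$ sets negative eigenvalues to zero.

We now expand in $v_3$. Equation (9) gives $x\simeq(v_3/v_1^2,0,-1/v_1)$ and $y\simeq(1/v_1,0,v_3/v_1^2)$. Then $x\cdot y=O(v_3^3)$, and eq. (7) gives

$$\tau=\frac{v_3}{v_1}\,(t,0)+O(v_3^2),\qquad t=c-\frac{2m_A^2}v\,e_2-\frac{Be_1}{v_1}. \tag{13}$$

The matrix function in eq. (12) is continuous, so this expansion can be used there even when CP-even states are nearly degenerate.

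The coupling of $A$ to a charged fermion is $m_fa_2/v_2$, so the fermionic width is $\Gamma_{f\bar f}=m_Av_3^2\hat m^2/(2\pi v^4)$. Hence

$$R_2\equiv\frac{\Gamma_{HJ}}{\Gamma_{f\bar f}}=\frac{v_*^2}{v_1^2}\,\frac{|Wt|^2}{m_A^2},\qquad W=(1-B/m_A^2)_+^{1/2},\qquad v_*=\frac{v^2}{\sqrt8\,\hat m}. \tag{14}$$

Suppose next that both eigenvalues of $B$ exceed $m_A^2$, so that the decay is direct. In eq. (11) write $m_A^2-s_i=(m_A^2-M)-(s_i-M)$ and use eq. (13). With $z_i=s_i/m_A^2$,

$${\cal M}=-\frac{v_3}{v_1^2}\,t^T\Phi(B/m_A^2)\,e_1,\qquad\Phi(q)=\sum_{i=1}^3\frac{z_i}{q-z_i}. \tag{15}$$

The pole of the triplet-like scalar has a residue of order $v_3^3$. It matters only in corners of phase space that shrink with $v_3$.

The width is $\Gamma_{3J}=m_A\langle{\cal M}^2\rangle/(3072\pi^3)$, where $\langle\ \rangle$ is the uniform average over $z_i\ge0$, $\sum_iz_i=1$. Thus

$$R_3\equiv\frac{\Gamma_{3J}}{\Gamma_{f\bar f}}=\frac{v_*^2}{192\pi^2v_1^4}\left\langle\left[t^T\Phi(B/m_A^2)e_1\right]^2\right\rangle. \tag{16}$$

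Put $L=\ln\frac q{q-1}$ and $\Sigma=q+q'-1$. Direct integration gives

$$\Big\langle\frac1{q-z_1}\Big\rangle=2-2(q-1)L,\qquad
\Big\langle\frac1{(q-z_1)(q'-z_2)}\Big\rangle=2\Big[L\ln\frac{q'}\Sigma+{\rm Li}_2\Big(\frac q\Sigma\Big)-{\rm Li}_2\Big(\frac{q-1}\Sigma\Big)\Big].$$

Two propagators in the same variable reduce to the first integral by partial fractions or differentiation. Since $\Phi=-3+q\sum_i(q-z_i)^{-1}$, this evaluates eq. (16) for arbitrary mixing. In particular,

$$I(q)\equiv\langle\Phi^2\rangle=9-42q+6q(7q-6)L+12q^2\Big[L\ln\frac q{2q-1}+{\rm Li}_2\Big(\frac q{2q-1}\Big)-{\rm Li}_2\Big(\frac{q-1}{2q-1}\Big)\Big]. \tag{17}$$

One finds $I(1.1)\simeq4.95$, $I(2)\simeq0.47$, and $I\to1/q^2$ at large $q$.

The Cartesian fields of ref. [1] provide a check. Take an unmixed singlet $S$ and put $\delta=\beta_3-2\beta_1=t_1/v_1$. The relevant terms of the potential are

$$-\frac{v_3\delta}{2v_1}AJ^3-v_3\delta\,SAJ+\frac{m_S^2}{2v_1}SJ^2 .$$

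They give ${\cal M}=(v_3\delta/v_1)\,[3+\sum_im_S^2/(s_i-m_S^2)]$, in agreement with eq. (15). The first term is the quartic vertex, and for a heavy singlet the exchange diagrams cancel it. Used alone, that vertex would overestimate the width by the factor $9/I\to9m_S^4/m_A^4$.

Finally, the $ZH_aA$ coupling in units of $g/2c_W$ is $\epsilon_a=o_a\cdot\epsilon$, with $\epsilon=(0,a_2,-2a_3)$ [1]. For the lightest scalar this is the parameter $\epsilon_A$ of ref. [1]. Applying $m_A^2-M$ to $\epsilon$ gives

$$\epsilon_a(m_A^2-m_a^2)=2v_3\,u\cdot\Big[c-\frac{m_A^2}{v_1}e_1-\frac{m_A^2+B}v\,e_2\Big]+O(v_3^2). \tag{18}$$

Here $u$ consists of the first two components of $o_a$, and $Bu=m_a^2u+O(v_3)$.

## 5. Allowed Range of the Couplings

At fixed masses, eqs. (13) and (18) depend only on $c$. We now find which values of $c$ are allowed.

Take all neutral fields real, with $r_3=v_3+\alpha$ and $r_k^2=v_k^2+2v_k\zeta_k$ for $k=1,2$. Put $w_k=\zeta_k/v_k$ and $\gamma=2/(1+r_1/v_1)$, with $r_1\ge0$. Then $r_1/v_1=1+\gamma w_1$ and $w_1-\gamma w_1=\gamma^2w_1^2/2$. The average $\bar V$ of eq. (4) over $\pm\alpha$ is

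$$\bar V-V_0=\tfrac12\zeta^TB\zeta+\tfrac12(M_{33}+c\cdot\zeta)\alpha^2+\tfrac\lambda4\alpha^4+K\big[\tfrac12(\gamma^2-1)w_1^2-2(\gamma-1)w_1w_2\big].$$

Because $0<\gamma\le2$, the last bracket is at most $\frac72\max_kw_k^2$. For any two-vector $u$ define

$$\|u\|_*=\max_k\frac{|u_k|}{v_k},\qquad m_u^2=u^TBu+7K\|u\|_*^2 .$$

Setting $\zeta=-bu$, with $b>0$ and $bu_k\le v_k/2$, we obtain

$$\bar V-V_0\le\tfrac12b^2m_u^2+\tfrac12(M_{33}-b\,c\cdot u)\,\alpha^2+\tfrac\lambda4\alpha^4. \tag{19}$$

**Absolute stability.** If the vacuum is the global minimum, the right side of eq. (19) is non-negative for every $\alpha$. This requires $c\cdot u\le\sqrt{2\lambda}\,m_u+M_{33}/b$. Taking $b$ as large as allowed gives the exact condition

$$c\cdot u\le\sqrt{2\lambda}\;m_u+2M_{33}\max\Big(0,\frac{u_1}{v_1},\frac{u_2}{v_2}\Big)\qquad\text{for all }u. \tag{20}$$

As $v_3\to0$ we have $K\to0$ and $M_{33}\to m_A^2$. The right side becomes the support function of an ellipse plus that of a triangle. Equation (20) is then equivalent to

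$$c=\sqrt{2\lambda}\,B^{1/2}\nu+p,\qquad|\nu|\le1,\qquad p_k\ge0,\qquad v_1p_1+vp_2\le2m_A^2. \tag{21}$$

This parallels the splitting of a small copositive matrix into a positive semidefinite and a non-negative part [14].

**The range (21) cannot be reduced.** Fix $v_1$, $v_2$, $m_A$, $\lambda>0$, a positive definite $B$, and a vector $c$ of the form (21) with $|\nu|<1$. Choose $\lambda_4=\lambda_5=0$. These data determine all parameters of eq. (3) as continuous functions of $v_3$, with $\kappa=0$ at $v_3=0$.

Since $|\phi^T\Delta\phi|\le\phi^\dagger\phi\,({\rm tr}\Delta^\dagger\Delta)^{1/2}$, no field configuration lies below the real neutral one with the same three norms. It is therefore enough to study $V$ as a polynomial in $(r_1,r_2,r_3)\in\mathbb R^3$.

At $v_3=0$ we have $m_A^2+p\cdot\zeta\ge0$, because $\zeta_k\ge-v_k/2$. The arithmetic-geometric mean inequality, applied to the $\nu$ term, then gives

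$$V-V_0=\tfrac12\zeta^TB\zeta+\tfrac12(m_A^2+c\cdot\zeta)r_3^2+\tfrac\lambda4r_3^4\ \ge\ (1-|\nu|)\Big(\tfrac12\zeta^TB\zeta+\tfrac\lambda4r_3^4\Big).$$

So the quartic part is positive definite, and the only global minima are $(\pm v_1,\pm v_2,0)$. The Hessian is positive definite at these points.

For small $v_3$, every global minimum consequently lies in one of four small balls around them, and $V$ is strictly convex in each ball. The symmetries $r_2\to-r_2$ and $(r_1,r_3)\to-(r_1,r_3)$ permute the balls. The point $(v_1,v_2,v_3)$ is stationary and lies in one ball, so it is a global minimum. Hence a dense subset of the region (21) is realised by absolutely stable vacua.

**Long-lived vacua.** A false vacuum is acceptable if its bounce action exceeds about 400 [11]. We require $S_B\ge40\pi^2$.

The real neutral fields form a consistent truncation with no gauge currents. We use the following result for a quartic potential that is bounded below and has a non-degenerate false minimum [15]. A bounce exists whose action is the minimum of $T^2/(-4U)$ over configurations with $U<0$. Here $T$ and $U$ are the Euclidean integrals of the kinetic energy and of $V-V_0$. Longevity thus requires $-U\le T^2/(160\pi^2)$ for every configuration.

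Take $|u|=1$, $\zeta=-bu\,h$ and $\alpha=\pm\alpha_0h$, with $h=e^{-x^2/2}$ and $b\le1/(4\|u\|_*)$. Then $r_k^2\ge v_k^2/2$, so $(\partial r_k)^2\le2(\partial\zeta_k)^2$. In four dimensions $\int h^n=(2\pi/n)^2$ and $\int(\partial h)^2=2\pi^2$. For at least one sign of $\alpha$, eq. (19) gives

$$T\le\pi^2(\alpha_0^2+2b^2),\qquad\frac U{\pi^2}\le\frac{b^2m_u^2+M_{33}\alpha_0^2}2-\frac29\,b\,\alpha_0^2\,c\cdot u+\frac{\lambda\alpha_0^4}{16}.$$

With $\alpha_0^2=b\omega$, longevity implies

$$\frac29\,c\cdot u\le\frac{M_{33}}{2b}+\frac b{40}+\frac{m_u^2+b^2/20}{2\omega}+\frac{\lambda+0.1}{16}\,\omega .$$

We minimise over $\omega$ and take $b=\min\big(2\sqrt{M_{33}},\,1/(4\|u\|_*)\big)$. Restoring $|u|$, the exact condition is

$$c\cdot u\le\frac98\sqrt{2(\lambda+0.1)\Big(m_u^2+\tfrac15M_{33}|u|^2\Big)}+1.35\sqrt{M_{33}}\,|u|+9M_{33}\|u\|_* . \tag{22}$$

We do not claim that its constants are optimal.

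These conditions exclude points used in the literature. For $u=e_1$, the benchmarks of ref. [6] give the following.

- B2 has $c_1=1650$ GeV, while eq. (20) allows 871 GeV. It is not the global minimum.
- B3 has $c_1=1500$ GeV, while eq. (20) allows about 280 GeV and eq. (22) about 1090 GeV. It is not even long-lived.

## 6. Expectations of the Model

From here on we work at leading order in $v_3$ unless stated otherwise. By eqs. (13) and (21), $t$ equals $\sqrt{2\lambda}B^{1/2}\nu$ plus a point of the triangle with corners

$$d_0=-\frac{Be_1}{v_1}-\frac{2m_A^2}ve_2,\qquad d_1=\frac{(2m_A^2-B)e_1}{v_1}-\frac{2m_A^2}ve_2,\qquad d_2=-\frac{Be_1}{v_1}.$$

Over absolutely stable vacua with given $m_A$, $v_1$, $\lambda$ and $B$ we therefore have

$$\sup|t\cdot u|=\sqrt{2\lambda\,u^TBu}+\max_i|d_i\cdot u| . \tag{23}$$

When $u$ is a unit eigenvector of $B$ with eigenvalue below $m_A^2$, the amplitude for the corresponding decay $A\to HJ$ is $(v_3/v_1)\,t\cdot u$. Equation (23) thus gives the **least upper bound on each two-body majoron width**, for any spectrum and mixing.

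We can also remove the dependence on $B$. On $0\le q\le1$ one has $q(1-q)\le\frac14$ and $(2-q)\sqrt{1-q}\le2$. In operator norm this gives

$$\|B^{1/2}W\|\le m_A/2,\qquad\|BW\|\le m_A^2,\qquad\|(2m_A^2-B)W\|\le2m_A^2 .$$

Hence $|Wt|\le m_AF$, and eq. (14) yields

$$R_2\le\Big(\frac{v_*F}{v_1}\Big)^2,\qquad F=\sqrt{\frac\lambda2}+\frac{2m_A}v+\frac{2m_A}{v_1}. \tag{24}$$

This is eq. (2). For long-lived vacua we apply eq. (22) to $u=W\hat n$, with $\hat n$ any unit vector, and use $(1-q)(q+\frac15)\le0.36$. The bound on $R_2$ then holds with

$$F=\sqrt{\lambda+0.1}+1.35+11\,m_A\Big(\frac1v+\frac1{v_1}\Big). \tag{25}$$

Other decay channels only increase the total width. So the cascade contribution to $A_{inv}$ is at most $R_2/(1+R_2)$. The off-shell contribution, eq. (16), is of higher order in $1/v_1^2$.

For numerical values we take $\lambda\le2\pi$. This follows from the s-wave unitarity condition $4\lambda_2+3\lambda_4\le4\pi$ and the boundedness condition $2\lambda_2+\lambda_4\ge0$ [16]. With running quark masses, eq. (24) gives:

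| $m_A$ (GeV) | $\hat m$ (GeV) | $v_*$ | $R_2\ge1$ requires |
|---|---|---|---|
| 100 | 5.4 | 4.0 TeV | $v_1\lesssim10$ TeV |
| 300 | 5.0 | 4.3 TeV | $v_1\lesssim18$ TeV |
| 500 | 220 | 97 GeV | $v_1\lesssim0.7$ TeV |

If long-lived vacua are admitted, the first entry becomes about 34 TeV.

Three cases show what these limits mean.

- **Little room for improvement.** For an unmixed singlet with $m_S^2=m_A^2/2$, eq. (23) shows that stable vacua reach $R_2\ge\lambda v_*^2/(2v_1^2)$. The power of $v_1$ is therefore optimal. For $m_A=100$ GeV, $R_2=1$ is attained at $v_1\simeq7$ TeV.

- **The vacuum condition is essential.** Keep $\beta_3>0$ and $m_S<m_A$ fixed, with no singlet-doublet mixing and non-negative quartic couplings. For small enough $v_3$ the potential is bounded and all masses are positive. Yet the singlet channel contributes $v_*^2\beta_3^2(1-m_S^2/m_A^2)/m_A^2$ to $R_2$ as $v_1\to\infty$. By eq. (25), such vacua are short-lived at large $v_1$.

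- **The direct decay can dominate in a stable vacuum.** Take $c=0$, $m_A=100$ GeV, $v_1=70$ GeV and $B={\rm diag}(2m_A^2,(125\ {\rm GeV})^2)$. This satisfies eq. (21) with $\nu=p=0$, and eq. (16) gives $R_3\simeq13$. The quartic vertex alone would give a value 19 times larger.

The direct decay needs a much lower scale than the cascade. Let $m_L^2>m_A^2$ be the smaller eigenvalue of $B$, and $q_L=m_L^2/m_A^2$. The functions $\Phi$, $\sqrt q\,\Phi$ and $q\Phi$ all decrease with $q$. Applying eq. (23) to $u=\Phi(B/m_A^2)e_1$ at each point of phase space gives

$$R_3\le\frac{v_*^2\,I(q_L)}{192\pi^2v_1^4}\Big[\sqrt{2\lambda}\,m_L+\frac{2m_A^2}v+\frac{2m_A^2+m_L^2}{v_1}\Big]^2 . \tag{26}$$

For $m_A=100$ GeV and $q_L\ge1.1$, the condition $R_3\ge1$ requires $v_1\lesssim340$ GeV.

## 7. Mixing-independent Analysis

We first consider the $Z$ width, for which no assumption about the global minimum is needed. The limits of ref. [1] disappear when $\epsilon_A$ or the invisible branching ratios are small. Summing over the three scalars removes this dependence.

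Equations (6) and (8) give the exact sum rules

$$\sum_a\epsilon_a^2=|\epsilon|^2=\frac{4v_1^2(v_2^2+v_3^2)}{f^2v_Z^2},\qquad
\bar m^2\equiv\frac{\sum_a\epsilon_a^2m_a^2}{|\epsilon|^2}=\frac{v_2^2}{v_2^2+v_3^2}\Big[\frac{v_1^2}{f^2}m_A^2+2(\lambda_1+\lambda-\lambda_{35})v_3^2\Big].$$

The rate for $Z^{(*)}\to H_aA$ is proportional to $\epsilon_a^2P(m_a^2)^{3/2}$. Here $P(z)=(s-m_A^2-z)^2-4m_A^2z$ below threshold and $P=0$ above it.

The function $P$ is a convex parabola that decreases to zero and is then continued by zero. So $P$ and $P^{3/2}$ are convex, and Jensen's inequality gives

$$\sum_a\epsilon_a^2\,P(m_a^2)^{3/2}\ge|\epsilon|^2P(\bar m^2)^{3/2}. \tag{27}$$

Equality holds when $\epsilon$ is an eigenvector of $M$. Up to $O(v_3^2)$ we have $|\epsilon|^2=4$ and $\bar m=m_A$. Thus **mixing cannot reduce the total associated production below that of an unmixed triplet**, at any energy.

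At the $Z$ peak, with $\Gamma_\nu\simeq167$ MeV,

$$\sum_a\Gamma(Z\to H_aA)\ge2\Gamma_\nu\big(1-4m_A^2/m_Z^2\big)^{3/2}.$$

The measured total width is $2495.5\pm2.3$ MeV and the Standard Model value is about $2494\pm1$ MeV [17]. An excess above 6.5 MeV is excluded at two standard deviations. Therefore

$$m_A\gtrsim44\ {\rm GeV}, \tag{28}$$

whatever the CP-even masses, mixings and decay modes. This extends to the whole model the limit familiar for an unmixed triplet.

We now turn to the signal $e^+e^-\to H_1A$, followed by $A\to H_1J$ and $H_1\to b\bar b$. Insert eq. (21) in eq. (18) and evaluate at the three corners of the triangle. In an absolutely stable vacuum,

$$|\epsilon_a|\,|m_A^2-m_a^2|\le2v_3\Big[\sqrt{2\lambda}\,m_a+\frac{m_A^2|u_1|}{v_1}+\frac{(m_A^2+m_a^2)|u_2|}v\Big]. \tag{29}$$

For the two singlet-doublet states with $m_a\neq m_A$, this is the least upper bound, by section 5. For $m_a<m_A$ it implies

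$$|\epsilon_a|\,(m_A-m_a)\le2v_3\Big[\sqrt{\frac\lambda2}+\frac{m_A}{v_1}+\frac{m_A}v\Big]. \tag{30}$$

Take $\lambda\le8$ and $v_1\le1$ TeV, as in the scan of ref. [1], together with $v_1\ge10$ GeV and $m_A\le205$ GeV. With eq. (5), the right side of eq. (30) is below 0.68 GeV. A mass gap of at least 10 GeV then forces $\epsilon_A^2<0.005$.

At $\sqrt s=205$ GeV the Born cross section is at most

$$\frac{6\pi\Gamma_e\Gamma_\nu\,s}{m_Z^2(s-m_Z^2)^2}\,\epsilon_A^2\simeq0.46\,\epsilon_A^2\ {\rm pb},$$

where $\Gamma_e\simeq84$ MeV. For the 300 pb$^{-1}$ assumed in ref. [1] this is less than one event, before branching ratios and cuts. Smaller mass gaps are not covered by this estimate.

## 8. Conclusions

We have obtained the complete tree-level amplitude for $A\to3J$ in the seesaw majoron model, eq. (11), and its width in closed form for small triplet VEV. In the same limit, eq. (21) gives the exact range of the two couplings that control the majoron decays and associated production of $A$ in a stable vacuum. The resulting bounds (23) and (29) are optimal.

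The invisible decays found in ref. [1] can dominate over the fermionic ones, but only if lepton number is broken at a low scale. This remains true in long-lived false vacua. Observing them would therefore put an upper limit on $v_1$. The $Z$ width limits $m_A$ independently of mixing and branching ratios, while stability strongly suppresses the four-jet plus missing momentum signal at LEP II.

Two qualifications apply. We have not counted $A\to\nu\nu$, which dominates at very small $v_3$, so an invisible pseudoscalar bounds $v_1$ only if that mode is negligible. We have also not imposed searches for the charged triplet components. They can only shrink the allowed region, so the upper bounds stand, but they may exclude points that saturate them.
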